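\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\I}{\mathrm i}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}

\begin{document}
\title{\bf Non-integrability of Fermi--Pasta--Ulam Lattices\\
with Arbitrary Masses and Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Fermi--Pasta--Ulam lattices of any even degree $k\ge4$, with
arbitrary positive masses, arbitrary positive leading spring constants and
arbitrary polynomial terms of lower degree. For $n\ge19$ degrees of freedom,
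we prove that no complex energy level of sufficiently large modulus carries a
non-constant meromorphic first integral. In particular, there is no
meromorphic integral independent of the Hamiltonian. No symmetry,
genericity or non-resonance hypothesis is made. For $3\le n\le18$ the same
holds for almost all masses and spring constants. The proof replaces the
explicit calculation of monodromy eigenvalues by Sturm's oscillation theory
and a study of the nonlinear holonomy of a complex orbit.
\end{abstract}

\noindent{\bf Key words}: non-integrability, disordered nonlinear lattices,
singularity analysis, monodromy, holonomy

\section{Introduction}

Ziglin's analysis \cite{zig} and its extension by differential Galois theory
\cite{mrs} detect non-integrability through the branching of solutions near a
particular complex orbit. One usually needs to know both the orbit and the
exponents of its variational equations. For a lattice of many particles, this
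knowledge has come from symmetry.

Yoshida \cite{yo} treated lattices of identical particles with a homogeneous
potential under a non-resonance condition. Umeno \cite{um} proved that the
Fermi--Pasta--Ulam (FPU) lattice with quadratic and quartic terms, fixed ends
and an odd number of identical particles has no additional analytic integral
in the low energy limit; see also \cite{um2}. He asked what happens for
potentials of higher degree. Yoshimura and Umeno \cite{yu} excluded complete
integrability for a wide class of polynomial lattices, and \cite{yos} also
discusses the absence of any additional integral. These works all assume
identical particles and identical springs. Unequal masses have been studied
through normal forms at particular resonances \cite{bv}. The general criteria
for homogeneous potentials \cite{mpy} impose arithmetic conditions on
eigenvalues. Since the eigenvalues move with the masses, these criteria leave
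exceptional masses undecided.

The purpose of this paper is to remove both the symmetry and the arithmetic
conditions. We consider
\begin{equation}\label{H}
H=\sum_{i=1}^n\frac{p_i^2}{2M_i}+V(q)+R(q),\qquad
V(q)=\frac1k\sum_{i=1}^{N}\mu_i(q_i-q_{i-1})^k,\qquad q_0=q_{n+1}=0 .
\end{equation}
Here $k=2m\ge4$, all $M_i$ and $\mu_i$ are positive, and $R$ is any complex
polynomial of degree less than $k$. Either $N=n+1$ (both ends fixed) or $N=n$
(one end free). This class contains the $\beta$ and $\alpha+\beta$ lattices,
their diatomic versions, and every realization of a lattice with random
masses and springs. We show that for $n\ge19$, \emph{every} system \eqref{H}
has only constant meromorphic integrals on \emph{each} level $H=\epsilon$ with
$|\epsilon|$ large.

Several ingredients have precedents. The hypergeometric form of the
variational equations is due to Yoshida \cite{yo}. Extremal straight-line
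solutions are used to bound eigenvalues in \cite{co}, and higher variational
equations are the subject of \cite{mrs}. The approximation of flows by
holonomy maps is an idea from the theory of holomorphic foliations
\cite{na,lr}. We prove the version needed here, in which the linear parts form
a relatively compact group.

In Section 2 we analyse the holonomy of a straight-line solution of the
homogeneous lattice. In Section 3 we prove the non-integrability theorem.
Section 4 treats short lattices and lattices with two free ends. Section 5
gives a summary and open questions. The Appendix proves the spectral facts
used in Section 2.

\section{Singularity analysis of disordered lattices}

Throughout this section $R=0$, $n\ge3$ and $r=n-1$.

\subsection{The straight-line solution}

We use the inner product $\langle y,y'\rangle=\sum M_iy_iy_i'$, extended
bilinearly to $\C^n$. Let $d$ be a point where $V$ attains its maximum on the
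real unit sphere. After rescaling $q$ and $t$ by a common factor we may assume
$kV(d)=1$, so that $\nabla V(d)=d$. Let $\e_0=d,\e_1,\dots,\e_r$ be
orthonormal eigenvectors of $V''(d)$, with eigenvalues $\lambda_0=k-1$ and
$\lambda_1\ge\dots\ge\lambda_r$. Put $V_{abc}=V'''(d)(\e_a,\e_b,\e_c)$.
Although $d$ is not explicit, the following facts hold for all masses and
couplings. They are proved in the Appendix.

\begin{lemma}\label{spec}
\begin{enumerate}
\item[(a)] The maximum point $d$ is isolated, and
$1\ge\lambda_1>\dots>\lambda_r>0$. Thus
$\lambda_j=\sigma_j(\sigma_j+m-1)/m$ defines numbers
$1\ge\sigma_1>\dots>\sigma_r>0$.
\item[(b)] $V_{1,j,j+1}\ne0$ for $1\le j\le r-1$.
\item[(c)] $\sigma_j<1/3$ for $j\ge5$.
\item[(d)] A subspace of $\R^n$ on which the form $V'''(d)(\e_r,\cdot,\cdot)$
vanishes identically has dimension at most $(r+3)/2$.
\end{enumerate}
\end{lemma}

Write $q=x\theta$ with $\langle\theta,\theta\rangle=1$ and $\theta$ near $d$.
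If $p,\Theta$ are the conjugate momenta, then
\[
H=\frac{p^2}2+\frac{x^k}k+h,\qquad
h=\frac{|\Theta|^2}{2x^2}+x^k\Bigl(V(\theta)-\frac1k\Bigr).
\]
The straight-line solution of energy $1$ is the curve
\[
\Gamma:\quad p^2/2+x^k/k=1,\quad \theta=d,\quad\Theta=0,\qquad dt=dx/p .
\]
Let $\Gamma^*$ be the part of $\Gamma$ where $xp\neq0$.

\subsection{Expansion along the solution}

We choose canonical coordinates for $(\theta,\Theta)$, give them weights for
which the symplectic form has weight $2$, and fix a cut-off weight
$\Lambda<4$. The sign $\equiv$ means equality modulo terms of weight greater
than $\Lambda$.

\medskip\noindent{\bf Case I: $\lambda_1<1$.}
Let $\theta$ be the normalization of $d+\sum_{j\ge1}v_j\e_j$, and let $w_j$ be
conjugate to $v_j$. Give $v_j,w_j$ weight $1$ and put $\Lambda=3$. Then
\begin{equation}\label{hI}
h\equiv h_2+\frac{x^k}6\sum_{a,b,c\ge1}V_{abc}v_av_bv_c,\qquad
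h_2=\sum_j\Bigl(\frac{w_j^2}{2x^2}+\frac{\lambda_j-1}2x^kv_j^2\Bigr).
\end{equation}

\noindent{\bf Case II: $\lambda_1=1$.}
In the coordinates above, the equations $\partial V(\theta)/\partial v_j=0$
$(j\ge2)$ define an analytic curve $\gamma(u)$ on the sphere. We parametrize
it by arc length, with $\gamma(0)=d$ and $\gamma'(0)=\e_1$. Since the maximum
is isolated, $f(u)=V(\gamma(u))-1/k$ vanishes to a finite even order
$\nu\ge4$. The spherical gradient of $V$ along $\gamma$ is $O(u^{\nu-1})$ and
its direction is $\gamma'+O(u)$. Its component normal to $\gamma$ is therefore
$O(u^\nu)$.

The eigenvalues are simple, so $\{\gamma,\gamma'\}^\perp$ has an analytic
orthonormal frame $\e_j(u)$, $j\ge2$, which diagonalizes the restriction of
the form $V''(\gamma(u))$. Put
\[
\kappa_j(u)=V''(\gamma)(\e_j(u),\e_j(u))-kV(\gamma)-(\lambda_j-1),\qquad
\Omega_{jl}(u)=\langle\e_j'(u),\e_l(u)\rangle .
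\]
Differentiating $V''(\gamma)(\e_j(u),\e_l(u))=0$ at $u=0$ gives
\begin{equation}\label{cor}
(\lambda_j-\lambda_l)\Omega_{jl}(0)=V_{1jl}\qquad(j\neq l).
\end{equation}
Now let $\theta$ be the normalization of $\gamma(u)+\sum_{j\ge2}v_j\e_j(u)$,
and let $J,w_j$ be conjugate to $u,v_j$. Inverting the metric of the sphere
gives
\[
|\Theta|^2=(1+v\cdot v)\Bigl[(1+O(v))\bigl(J-\textstyle\sum_{j,l}
\Omega_{jl}v_jw_l\bigr)^2+w\cdot w+(v\cdot w)^2\Bigr].
\]
Let $\nu'\in[1,\infty]$ be the least order of vanishing of the $\kappa_j$, and
put
\[
\alpha=\max\Bigl\{\frac4{\nu+2},\frac2{\nu'+2}\Bigr\}\in(0,2/3].
\]
Give $u$ weight $\alpha$, $J$ weight $2-\alpha$, and $v_j,w_j$ weight $1$.
Put $\Lambda=4-\alpha$. Then $J^2$ has weight $4-2\alpha$. The monomials
$u^\nu$ and $u^{\nu'}v_j^2$ have at least this weight, and one of them has
exactly this weight. In particular $u^\nu v_j\equiv0$. We obtain
\begin{equation}\label{hII}
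h\equiv h_2+\frac{J^2}{2x^2}
+x^k\Bigl(f(u)+\frac12\sum_j\kappa_j(u)v_j^2+C(u;v)\Bigr)
-\frac J{x^2}\sum_{j<l}\Omega_{jl}(0)(v_jw_l-v_lw_j),
\end{equation}
where $C$ is cubic in $v$ and all sums, including that in $h_2$, start at $2$.

\medskip
In both cases we call the pair $(v_j,w_j)$ the \emph{mode} $j$. We write $W_j$
for the space of linear forms in $v_j,w_j$, and $W_aW_b$, etc., for spans of
products. On the level $H=1$ we take $x$ as the independent variable. The
other variables then follow the Hamiltonian $(h+O(h^2))\,dt$, with $dt$
computed on $\Gamma^*$. The correction has weight at least $4$, so it is
$\equiv0$.

\subsection{Monodromy matrices}

Fix a point of $\Gamma^*$ and the transversal $x=\mathrm{const}$ through it in
the level $H=1$. The transversal has dimension $2r$. Continuation of orbits
along loops in $\Gamma^*$ gives the \emph{holonomy group} $G$, a group of
symplectic germs of the transversal.

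Put $\zeta=\exp(-2\pi\I/k)$. The equations of motion have the symmetries
\begin{equation}\label{sym}
(x,p,\theta,\Theta,t)\mapsto(x,-p,\theta,-\Theta,-t),\qquad
(x,p,\theta,\Theta,t)\mapsto(\zeta x,p,\theta,\zeta\Theta,\zeta t).
\end{equation}
The quotient of $\Gamma^*$ is $\C\setminus\{0,1\}$, with coordinate
$Z=x^k/k$. Its holonomy group $\tilde G$ contains $G$ as a normal subgroup
with finite abelian quotient. It is generated by the germs $g_0,g_1$ belonging
to positive loops around $Z=0,1$.

Let $\Delta_s$ multiply each coordinate by $s$ raised to its weight, and write
$g^s=\Delta_s^{-1}g\Delta_s$. For $g\in\tilde G$ we call $\lim_{s\to0}g^s$ the
\emph{leading part} of $g$. On the modes it is the monodromy matrix of $h_2$.
In Case II the leading parts of $g_0,g_1$ fix $u$ and multiply $J$ by
$\zeta,-1$ respectively. Let $L\subset\tilde L$ be the closures of the groups
of leading parts of $G\subset\tilde G$. As elements of $\tilde L$, the symbols
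$g_0,g_1$ denote leading parts.

In the variables $y_j=xv_j$ and $\eta_j=pv_j+w_j/x$, the equations of $h_2$
are the normal variational equations
\begin{equation}\label{nve}
\dot y_j=\eta_j,\qquad\dot\eta_j=-\lambda_jx^{k-2}y_j ,
\end{equation}
which are regular on all of $\Gamma$. As a function of $Z$, $v_j$ satisfies a
hypergeometric equation. Its exponents are $\{-1/k,0\}$ at $0$, $\{0,1/2\}$ at
$1$, and $\{(1-\sigma_j)/k,(m+\sigma_j)/k\}$ at $\infty$. Hence on mode $j$ we
have $g_1=\I A_j$ and $g_0=\zeta^{1/2}B_j$, where $A_j,B_j\in SL_2(\C)$ and
\begin{equation}\label{tr}
\operatorname{tr}A_j=0,\qquad \operatorname{tr}B_j=2\cos\frac\pi k,\qquad
t_j:=\operatorname{tr}A_jB_j=2\sin\frac{\pi(2\sigma_j-1)}k .
\end{equation}
Call mode $j$ \emph{plain} if $\sigma_j\notin\{1/6,5/6\}$ and
$\sigma_j+\sigma_l\ne1$ for all $l$, including $l=j$.

\begin{lemma}\label{mono}
\begin{enumerate}
\item[(a)] $\tilde L$ is compact, and the $W_j$ are irreducible and pairwise
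non-isomorphic $\tilde L$-modules.
\item[(b)] The identity component $L^\circ$ is a product of copies of $SU(2)$.
Each plain mode has its own factor, which acts trivially on all other
coordinates.
\item[(c)] $\tilde L$ contains the map
$\varsigma:(v,w,u,J)\mapsto(\zeta v,\zeta w,u,\zeta^2J)$, where $u,J$ are
omitted in Case I.
\end{enumerate}
\end{lemma}

\begin{proof}
Every mode has $0<\sigma_j<1$, so $t_j=-2\cos\phi_j\sin(\pi/k)$ with
$0<\phi_j<\pi$. The irreducible unitary pair
\[
A=\I\begin{pmatrix}\cos\phi_j&\sin\phi_j\\ \sin\phi_j&-\cos\phi_j\end{pmatrix},
\qquad B=\operatorname{diag}(e^{\pi\I/k},e^{-\pi\I/k})
\]
has the traces \eqref{tr}, and is therefore conjugate to $(A_j,B_j)$. The
$t_j$ are distinct. This proves (a).

In $SO(3)$, $B$ is a rotation of even order $k\ge4$, and $A$ is a half-turn
whose axis makes the angle $\phi_j$ with that of $B$. By the list of closed
subgroups of $SO(3)$, they generate a dense subgroup with two exceptions. The
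group is dihedral if $t_j=0$, that is, $\sigma_j=1/2$. It is octahedral if
$k=4$ and $t_j=\pm1$, that is, $\sigma_j\in\{1/6,5/6\}$.

By Goursat's lemma the Lie algebra of $L$ is a sum of copies of
$\mathfrak{su}(2)$. Two modes with dense image share a copy exactly when their
adjoint representations are isomorphic. This forces $t_l=-t_j$, that is,
$\sigma_j+\sigma_l=1$. Conversely, in that case $(A_l,B_l)$ is conjugate to
$(-A_j,B_j)$, and the shared $SU(2)$ acts diagonally. This proves (b).

For (c), take $g=(g_1g_0)^2$ if $k\ge6$, and $g=(g_1g_0)^6[g_1,g_0]^6$ if
$k=4$. On a dihedral mode $(AB)^2=-1$, and for $k=4$ the commutator $[A,B]$
has trace $0$, so $[A,B]^6=-1$. On an octahedral mode $AB$ and $[A,B]$ have
traces $\pm1$ and $1$, so their sixth powers are $1$. Thus $g$ is the scalar
$\zeta$ on every mode with finite image, and it multiplies $J$ by $\zeta^2$.
On the other modes $\zeta^{-1}g$ is one and the same word in $A_j,B_j$, with
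an even number of letters $A_j$. Hence $\varsigma^{-1}g\in L^\circ$.
\end{proof}

\subsection{The nonlinear part of the holonomy}

Consider the spaces $u^aJ^bW_{j_1}\cdots W_{j_c}$ which contain a term of
$h-h_2$ in \eqref{hI} or \eqref{hII}. Let $\fn$ be the complex Lie algebra
they generate under the Poisson bracket, modulo weights greater than
$\Lambda$. The bracket adds weights and subtracts $2$. So $\fn$ is abelian in
Case I. In Case II the generators even in $(v,w)$ have weight at least
$4-2\alpha$, and the odd ones have weight at least $3$. A bracket can
therefore survive only if $\alpha=2/3$ and both entries have weight
$4-2\alpha$. It then has weight $4-\alpha$ and is even in each mode
separately.

We identify Hamiltonians with their vector fields. Thus an element
$g\in\tilde L$ which multiplies the symplectic form by $\kappa$ acts by
$P\mapsto\kappa^{-1}P\circ g$.

We say that two germs $g,g'$ have the same \emph{jet} if
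$g^s-g'^s=o(s^{\Lambda-2})$. The jets of time-one maps of elements of $\fn$
form a simply connected nilpotent group $\N=\exp\fn$. By variation of
constants, the jets of $\tilde G$ lie in the Lie group $\tilde L\ltimes\N$.
Let $\bar G$ be the closure of the group of jets of $G$.

\begin{lemma}\label{str}
The projection $\bar G\to L$ is onto. There is a real Lie subalgebra
$\fu\subset\fn$, normalized by $\tilde G$, such that $\bar G\cap\N$ is a
cocompact subgroup of $U=\exp\fu$. Some conjugate $\fu'$ of $\fu$ under $\N$
is invariant under $\tilde L$.
\end{lemma}

\begin{proof}
We use the commutator argument of Zassenhaus. The image of
$\operatorname{Lie}\bar G$ in $\operatorname{Lie}L$ is normalized by a dense
subgroup, so it is an ideal. Suppose that it misses a factor $SU(2)$. Choose
$g,g'\in G$ whose leading parts are close to $1$ and do not commute in that
factor. Conjugation by $\Delta_s$ with small $s$ is an automorphism of
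$\tilde L\ltimes\N$ which brings their jets close to $1$. Hence the
commutators $[g,g'],[g,[g,g']],\dots$ tend to $1$. They eventually lie in
$\bar G^\circ$, and so are trivial in the chosen factor.

This is impossible. In $SU(2)$, if $g\ne\pm1$ commutes with $[g,g']$, then
$g'$ normalizes the maximal torus of $g$. If $g'$ is also close to $1$, it
commutes with $g$. By induction, none of our commutators commutes with $g$ in
the chosen factor. So the image of $\bar G$ is an open dense subgroup of $L$,
and it equals $L$.

A closed subgroup of a simply connected nilpotent Lie group is cocompact in a
unique connected closed subgroup \cite[Ch.~II]{ra}. This gives $U$, and
uniqueness shows that $\tilde G$ normalizes it. The closed group generated by
$U$ and the jets of $\tilde G$ is an extension of $\tilde L$ by $U$. An
extension of a compact Lie group by a simply connected nilpotent Lie group
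splits, and any two splittings are conjugate \cite[Ch.~XV]{ho}. Applying this
to our extension and then to $\tilde L\ltimes\N$, we find that an
$\N$-conjugate of $\tilde L$ normalizes $\fu$.
\end{proof}

The \emph{initial form} of a non-zero element of $\fn$ is its part of lowest
weight. The algebras $\fu$ and $\fu'$ have the same initial forms. For each
space $E$ in the next lemma, let $\pi_E:\fn\to E$ take the component in $E$.
By the description of the brackets above, $\pi_E$ vanishes on $[\fn,\fn]$. In
particular $\pi_E(\fu')=\pi_E(\fu)$.

\begin{lemma}\label{per}
We have $\pi_E(\fu)\ne0$ for the following spaces:
\begin{enumerate}
\item[(i)] in Case I, $E=W_aW_bW_c$, whenever $V_{abc}\ne0$ and
$\sigma_a+\sigma_b+\sigma_c\ne1$;
\item[(ii)] in Case II, $E=JW_jW_{j+1}$ for $2\le j\le r-1$;
\item[(iii)] in Case II, at least one space $E=\C u^\nu$ or
$E=u^{\nu'}W_jW_j$ of weight $4-2\alpha$.
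\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_E$ be the component of $h$ in $E$. It is non-zero in (i) by assumption,
and in (ii) by \eqref{cor} and Lemma \ref{spec}(b). In (iii), the definition
of $\alpha$ lets us choose $E$ with $h_E\ne0$.

The map $\pi_E$ induces a homomorphism $\bar G\to L\ltimes E$. By variation of
constants, the resulting affine action on $E$ is the monodromy of the equation
\begin{equation}\label{hom}
\frac{d\Phi}{dt}=h_E,\qquad \Phi(t)\in E,
\end{equation}
where $d/dt$ is the total derivative along \eqref{nve}, with $u,J$ constant.
Suppose that $\pi_E(\fu)=0$. By Lemma \ref{str} the image of $\bar G$ is then
compact, so it has a fixed point. Thus \eqref{hom} has a solution $\Phi$ which
is single-valued on $\Gamma^*$. We show that this cannot happen.

(iii) Up to a factor independent of $t$, $h_E$ is $x^k$ or $x^{k-2}y_j^2$.
Integrate over the real periodic orbit of $\Gamma$. In the first case we get
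$\oint x^k\,dt=0$, which is false. In the second case take a Floquet solution
$y$ of \eqref{nve}. Its multiplier has modulus $1$ because $L$ is compact.
Evaluating the polarization of \eqref{hom} on $y$ and $\bar y$ gives
$\oint x^{k-2}|y|^2dt=0$, which is also false.

(i) Here $h_E$ is a constant times $x^{k-3}y_ay_by_c$. In the variables
$y,\eta$, the coefficients of $\Phi$ are holomorphic on $\Gamma$. They grow at
most polynomially, since the singularities at infinity are regular. So $\Phi$
is a polynomial in $x,p,y,\eta$, which we reduce to degree at most $1$ in $p$.
By averaging over \eqref{sym}, we may assume that $\Phi$ is odd in $(p,\eta)$
and is multiplied by $\zeta$ under $(x,y)\mapsto(\zeta x,\zeta y)$. Its
monomials are then powers of $x^k$ times monomials of the types
\[
x\,\eta\eta\eta,\qquad p\,y\eta\eta,\qquad x^{k-1}yy\eta,\qquad px^{k-2}yyy .
\]
Give $x,y$ degree $1$ and $p,\eta$ degree $m$. The top part $\Phi_0$ of $\Phi$
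has degree $D\in3m+1+k\mathbb Z_{\ge0}$. The derivative raises degrees by
$m-1$, while $h_E$ has degree $2m$. Hence $\Phi_0$ is conserved by \eqref{nve}
over the curve $p^2/2+x^k/k=0$. It is non-zero over at least one of the two
branches $p=\pm\I x^m/\sqrt m$.

Over such a branch, \eqref{nve} has the solutions $y_j=x^{1-\rho_j}$ with
$\rho_j\in\{1-\sigma_j,\ m+\sigma_j\}$. Substitute their linear combinations
in $\Phi_0$. Each monomial in the constants of integration is multiplied by a
multiple of $x^{D-\rho_a-\rho_b-\rho_c}$. So $D=\rho_a+\rho_b+\rho_c$ for some
choice of the three exponents. If one of them is of the form $1-\sigma$, the
sum is less than $2m+3\le3m+1$. Therefore
$D=3m+\sigma_a+\sigma_b+\sigma_c<3m+3$. This forces
$\sigma_a+\sigma_b+\sigma_c=1$, contrary to the assumption.

(ii) Put $l=j+1$. Now $h_E/J$ is a constant times
$x^{-2}(y_j\eta_l-y_l\eta_j)$, of degree $m-1$. The coefficients of $\Phi/J$
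have at most simple poles at $x=0$. After averaging, $\Phi/J$ is invariant
under \eqref{sym}. Its monomials are then powers of $x^k$ times monomials of
the types $\eta\eta$, $x^{-1}p\,y\eta$ and $x^{k-2}yy$. Its top degree $D$ is
thus a positive multiple of $2m$. As in (i), $D=\rho_j+\rho_l$. But this sum
is either less than $m+2\le2m$, or lies strictly between $2m$ and $2m+2$.
\end{proof}

\section{Non-integrability theorem}

\subsection{A criterion that survives lower order terms}

Let $\fl$ be the \emph{real} Lie algebra of polynomials generated by the
initial forms of elements of $\fu$. Brackets are now taken without truncation.
Then $\fm=\fl\cap\I\fl$ and $[\fm,\fm]$ are complex vector spaces and ideals
of $\fl$. All three spaces are invariant under $\tilde L$.

We return to the Hamiltonian \eqref{H} with arbitrary $R$. Rescale positions
by $\epsilon^{1/k}$ and momenta by $\epsilon^{1/2}$. The level $H=\epsilon$
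becomes the level $1$ of a Hamiltonian which differs from the homogeneous one
by $O(s^4)$ on compact sets, where
\[
s=|\epsilon|^{-1/(4k)} .
\]
Let $g\in G$ be given by a fixed loop. For large $|\epsilon|$, continuation of
the perturbed orbits over that loop gives a map $g_\epsilon=g+O(s^4)$ on a
fixed neighbourhood of the origin of the transversal. All coordinates have
weight less than $2$, so
\begin{equation}\label{pert}
g_\epsilon^s=g^s+O(s^2)\quad\text{uniformly on compact subsets of }\C^{2r}.
\end{equation}

\begin{lemma}\label{flow}
Let $X_0$ be the initial form of $X\in\fu$. Suppose that its flow is defined
up to time $\tau>0$ on a compact set. Then, on a neighbourhood of that set,
the time-$\tau$ map is a uniform limit as $\epsilon\to\infty$ of compositions
of maps $g_\epsilon^s$, $g\in G$. The intermediate points stay bounded.
\end{lemma}

\begin{proof}
Let $X_0$ have weight $2+\beta$, so that $0<\beta\le\Lambda-2<2$. Fix
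$\delta>0$. By Lemma \ref{str} there is a relatively compact open set
$O\subset\bar GU$ containing $1$, whose leading parts are $\delta$-close to
$1$, and such that $\bar GO=\bar GU$. Indeed, one may take a small
neighbourhood of a sufficiently large compact subset of $U$. Since $O$ is
open, its translates by jets of $G$ already cover $\bar GU$. By compactness
there is a finite set $F\subset G$ such that, for every $c\in O$, some
$g\in F$ satisfies $g\,c\exp(-X)\in O$. Starting from $c_0=1$, we obtain
$c_j\in O$ and $g_{(j)}\in F$ with
\[
c_{j+1}^{-1}\,g_{(j)}\,c_j=\exp X\quad\text{as jets.}
\]

Represent each $c_j$ by its leading part composed with the time-one map of a
polynomial in $\fn$. These polynomials range over a bounded set, and $F$ is
finite. Together with \eqref{pert}, this gives
\[
(c_{j+1}^s)^{-1}\circ(g_{(j)})_\epsilon^s\circ c_j^s
=\mathrm{id}+s^\beta X_0+o(s^\beta),
\]
uniformly in $j$ and on compact sets. By the convergence of Euler's method,
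the composition of the first $l=\lfloor\tau s^{-\beta}\rfloor$ of these maps
tends to the time-$\tau$ map of $X_0$. This composition telescopes to
$(c_l^s)^{-1}$ composed with a product of maps $g_\epsilon^s$. On compact sets
$c_l^s=\mathrm{id}+O(\delta)+o(1)$. It remains to let $\delta$ tend to $0$
sufficiently slowly as $\epsilon\to\infty$.
\end{proof}

\begin{lemma}\label{crit}
Suppose that $[\fm,\fm]$ contains $2r$ algebraically independent polynomials.
Then for every $R$ there is $\epsilon_0$ such that, for
$|\epsilon|\ge\epsilon_0$, every meromorphic first integral on
$\{H=\epsilon\}$ is constant.
\end{lemma}

\begin{proof}
The polynomial $H-\epsilon$ is irreducible and $H$ has finitely many critical
values. So the level is a connected manifold for large $|\epsilon|$. Suppose
that non-constant integrals exist along a sequence $\epsilon\to\infty$.
Restrict them to the transversal and compose with $\Delta_s$. This gives
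non-constant meromorphic functions $f_\epsilon$, defined on balls which
exhaust $\C^{2r}$ and invariant under the maps $g_\epsilon^s$.

Write $f_\epsilon=a/b$ locally with $a,b$ coprime, and put
$T_\epsilon=dd^c\log(|a|^2+|b|^2)$. This is a closed positive $(1,1)$-current.
It is invariant under the same maps and has positive mass in every non-empty
open set.

Choose concentric balls $B'\Subset B$ such that the vector fields of
$[\fm,\fm]$ span the tangent space at every point of a slightly larger ball.
By the Chow--Rashevskii theorem, each point of $\bar B$ is carried into $B'$
by a finite composition of flows of initial forms. By compactness and Lemma
\ref{flow}, $\bar B$ is covered by finitely many fixed open sets, each of
which is sent into $B'$ by an injective map preserving $T_\epsilon$. The
derivatives of these maps and of their inverses are bounded independently of
$\epsilon$. Hence
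\[
\operatorname{mass}_B(T_\epsilon)\le C\operatorname{mass}_{B'}(T_\epsilon).
\]
Normalize the left side to be $1$. A subsequence then converges weakly to a
closed $(1,1)$-current $T\ne0$ on $B$.

By Lemma \ref{flow}, $T$ is invariant under the local real flows of the
initial forms. So the Lie derivative $\mathcal L_{X+\bar X}T$ vanishes for all
$X\in\fl$. For $X\in\fm$ we may apply this to both $X$ and $\I X$, and get
$\mathcal L_XT=0$. Let $X,Y\in\fm$. We have $dT=0$, and $\iota_X\iota_YT=0$
because $T$ has type $(1,1)$. Cartan's formulas give
\[
\iota_{[X,Y]}T=\mathcal L_X\iota_YT=\iota_X\,d\,\iota_YT
=\iota_X\mathcal L_YT=0 .
\]
The fields $[X,Y]$ span the holomorphic tangent space on $B$. Hence $T=0$, a
contradiction.
\end{proof}

\subsection{Proof for all masses and couplings}

\begin{theorem}\label{main}
Let $n\ge19$ and let $k\ge4$ be even. For all positive $M_i,\mu_i$ and every
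polynomial $R$ of degree less than $k$, there is $\epsilon_0$ with the
following property. For every $\epsilon\in\C$ with $|\epsilon|\ge\epsilon_0$,
every meromorphic first integral of \eqref{H} on the level
$\{H=\epsilon\}\subset\C^{2n}$ is constant. In particular, every first
integral meromorphic on $\C^{2n}$ is functionally dependent on $H$.
\end{theorem}

\begin{proof}
An integral independent of $H$ would be non-constant on levels with
arbitrarily large $|\epsilon|$, so the last statement follows from the first.

Let $\K$ be the field of rational functions on $\C^{2r}$ which are algebraic
over the field generated by $[\fm,\fm]$. By Lemma \ref{crit}, it suffices to
show that $\K$ contains all the coordinates. Derivations extend uniquely to
algebraic extensions, and $[\fm,\fm]$ is an ideal of $\fl$. This gives first
$\{\fl,\K\}\subset\K$ and then $\{\K,\K\}\subset\K$.

Say that mode $j$ is \emph{reached} if $W_j\subset\K$. The field $\K$ is
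invariant under $\tilde L$. By Lemma \ref{mono}(a), mode $j$ is reached as
soon as $\K$ contains a linear form in $(v,w)$ with a non-zero component in
$W_j$.

Call an index $j$, $1\le j\le r-1$, \emph{resonant} if
$\sigma_1+\sigma_j+\sigma_{j+1}=1$. This sum is strictly decreasing in $j$, so
at most one index is resonant. By Lemma \ref{spec}(c), a mode $j\ge5$ which is
not plain has $\sigma_j=1/6$ or $\sigma_j=1-\sigma_l$ with $l\le4$. There are
at most five such modes. They occur in at most ten of the $r-5\ge13$ pairs
$(j,j+1)$ with $j\ge5$. So there is a non-resonant $j\ge5$ such that modes $j$
and $j+1$ are plain. We call any such $j$ a \emph{starting index}.

\medskip\noindent{\it Case I.}
Here $\fu=\fu'$ is a space of cubic forms. The element $\varsigma$ acts on it
by the non-real scalar $\zeta$, so $\fu$ is a complex space and
$\fu\subset\fm$. Call a triple $(a,b,c)$ \emph{effective} if it satisfies the
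conditions of Lemma \ref{per}(i). By Lemma \ref{spec}(b), $(1,j,j+1)$ is
effective for every non-resonant $j$. We use two rules.

\smallskip
\emph{Rule 1. If $j$ is a starting index, then modes $1,j,j+1$ are reached.}
Project $\fu$ onto the forms which are linear in each of the modes $j,j+1$.
This is an isotypic projection for their two factors $SU(2)$, so it preserves
$\fu$. The image is $W_jW_{j+1}W'$, where $W'$ is an $\tilde L$-submodule of
the sum of the other $W_l$. By Lemmas \ref{per}(i) and \ref{mono}(a),
$W'\supset W_1$. Take non-zero $\xi\in W_1$, $\xi'\in W_j$,
$\xi''\in W_{j+1}$, and $\chi\in W_1$ with $\{\xi,\chi\}=1$. Then
\[
\{\xi\xi'\xi'',\chi\xi'\xi''\}=(\xi'\xi'')^2\in[\fm,\fm].
\]
Likewise $(\xi\xi')^2$ and $(\xi\xi'')^2$ lie in $[\fm,\fm]$. Hence
$\xi,\xi',\xi''\in\K$.

\smallskip
\emph{Rule 2. If $(a,b,c)$ is effective and $b,c$ are reached, then $a$ is
reached.}
Take $P\in\fu$ with a non-zero component in $W_aW_bW_c$. For suitable
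$\xi\in W_b$ and $\xi'\in W_c$, the linear form $\{\xi,\{\xi',P\}\}\in\K$ has
a non-zero component in $W_a$.

\smallskip
By Rule 1, mode $1$ is reached. By Rule 2, for non-resonant $j$, mode $j$ is
reached if and only if mode $j+1$ is. If no index is resonant, we are done.
Otherwise let $j_0$ be the resonant index. The modes $j\le j_0$ are reached,
and it suffices to reach one mode $j>j_0$.

Suppose that $j_0\le r-4$. For $j>j_0$ and any $l$ we have
$\sigma_j+\sigma_l\le\sigma_{j_0+1}+\sigma_1<1$. So at most one of the modes
$r-3,\dots,r$ is not plain. Then $r-3$ or $r-1$ is a starting index, and
Rule 1 applies.

Suppose that $j_0\ge r-3$. The modes $5,\dots,r-3$ are reached. Their number
is $r-7$, which exceeds $(r+3)/2$ because $r\ge18$. By Lemma \ref{spec}(d),
$V_{rbc}\ne0$ for some $b,c$ among them. By Lemma \ref{spec}(c),
$\sigma_r+\sigma_b+\sigma_c<1$. So mode $r$ is reached by Rule 2.

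\medskip\noindent{\it Case II.}
We first show that for $2\le j\le r-1$ there is a quadratic form $Q_j(v,w)$
with
\begin{equation}\label{JQ}
JQ_j\in\fu',\qquad Q_j\text{ has a non-zero component in }W_jW_{j+1}.
\end{equation}
Put $E=JW_jW_{j+1}$. By Lemma \ref{per}(ii) there is $X\in\fu'$ with
$\pi_EX\ne0$. Consider a monomial $u^aJ^b$ times a form of degree $c$ in
$(v,w)$, of weight at most $4-\alpha$. It has $2b+c\le4$, and $\varsigma$ acts
on it by $\zeta^{2b+c-2}$. The projection onto the eigenvalues $\zeta^{\pm2}$
is a real polynomial in $\varsigma$, so it preserves $\fu'$. After applying
it, $X$ contains only terms $u^a$, terms $u^aJ^2$, and $J$ times a quadratic
form.

Let $\Pi$ be the average over $L$ followed by $\frac12(1-g_1)$. It preserves
$\fu'$ and each space $JW_aW_b$, and it fixes $u^a$ and $u^aJ^2$. We claim
that $\Pi E=0$. Otherwise, since $\tilde L/L$ is abelian, $\Pi E$ contains a
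common eigenvector $JP$ of $g_0$ and $g_1$, on which $g_1$ acts by $-1$. By
irreducibility the bilinear form $P$ is non-degenerate. It identifies
$(A_{j+1},B_{j+1})$ with $(\pm A_j,\pm B_j)$. The second sign is $+$ because
$\operatorname{tr}B_j\ne0$. The first is then $-$ because $t_j\ne t_{j+1}$.
Thus $P\circ g_1=-\I^2P=P$. Since $g_1$ reverses both $J$ and the symplectic
form, it acts on $JP$ by $+1$. This contradiction proves the claim, and
$X-\Pi X$ satisfies \eqref{JQ}.

Now let $j$ be a starting index. Isotypic projection for its two factors
$SU(2)$ shows that $\fu'\cap E\ne0$. On $E$, $g_0$ acts as $\zeta$ times an
element of $SU(2)\times SU(2)$. So $\fu'\cap E$ is a complex submodule of the
irreducible module $E$, and $E\subset\fm$. For $\xi,\chi\in W_j$ with
$\{\xi,\chi\}=1$ and $\xi'\in W_{j+1}$ we have
$\{J\xi\xi',J\chi\xi'\}=(J\xi')^2$. Hence $JW_{j+1}\subset\K$. One more
bracket gives $J^2\in\K$. So $J\in\K$ and mode $j+1$ is reached.

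If mode $l$ is reached and $\xi\in W_l$, then
$\{\xi,Q_{l'}\}=\{\xi,JQ_{l'}\}/J$ lies in $\K$ for every $l'$. Taking $l'=l$
and $l'=l-1$, we see that the neighbouring modes are reached. So all modes
$2,\dots,r$ are reached.

Finally, take $E$ from Lemma \ref{per}(iii) and $X\in\fu'$ with
$\pi_EX\neq0$. The element $\varsigma^m$ changes the sign of $(v,w)$ and fixes
$u,J$. Averaging over it makes $X$ even in $(v,w)$. The initial form $P$ of
$X$ then has weight $4-2\alpha$, and
\[
P=c_1J^2+c_2u^\nu+u^{\nu'}Q(v,w)\in\fl,
\]
where $Q$ is quadratic and $(c_2,Q)\ne(0,0)$. If $Q\ne0$, the bracket of $P$
with a suitable linear form in $(v,w)$ shows that $u^{\nu'}\in\K$. If $Q=0$,
the bracket $\{J,P\}$ shows that $u^{\nu-1}\in\K$. In either case $u\in\K$.
\end{proof}

\section{Short lattices and free ends}

The bound $n\ge19$ was used only to get past resonances and degenerate maxima.
For shorter lattices we can avoid both by discarding a null set of parameters.

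\begin{theorem}\label{short}
Let $3\le n\le18$ and let $k\ge4$ be even. For all $(M,\mu)$ outside a set of
Lebesgue measure zero, the conclusion of Theorem \ref{main} holds for every
$R$.
\end{theorem}

\begin{proof}
Suppose that $\sigma_1<1$, that all modes are plain and that no index is
resonant. Then $(1,1,2)$ is effective, and isotypic projection gives
$W_1W_1W_2\subset\fu$. The brackets of this space contain $\xi^4$ for every
$\xi\in W_1$. So mode $1$ is reached, and Rule 2 reaches all the others. It
remains to show that these assumptions hold almost everywhere.

Consider the connected open set of pairs $(\mu,d)$ with $\mu_i>0$ and
$(-1)^id_i>0$. Equation \eqref{lag} below defines positive masses $M(\mu,d)$
for which $\nabla V(d)=d$. Every $(M,\mu)$ arises in this way, with $d$ a
multiple of a maximum point. By the Jacobi matrix argument of the Appendix,
the eigenvalues of $V''(d)$ are simple and positive on the whole set. So the
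$\sigma_j$ are analytic functions there.

Our assumptions exclude finitely many equations, each saying that a sum of
some $\sigma_j$ equals a positive constant. None of them holds identically.
Indeed, let $\mu_1\to\infty$ with the masses and the other $\mu_i$ fixed. Then
$V/\mu_1\to q_1^k/k$, so all $\sigma_j$ at the maximum point tend to $0$. The
exceptional pairs $(\mu,d)$ therefore form a null set. So does their image
under the analytic map $(\mu,d)\mapsto(M,\mu)$ between spaces of equal
dimension.
\end{proof}

\begin{theorem}
Consider a lattice of $n+1\ge20$ particles of arbitrary positive masses, with
both ends free. Suppose that its $n$ springs have polynomial potentials of a
common even degree $k\ge4$, with positive leading coefficients. Then the
conclusion of Theorem \ref{main} holds for the motion relative to the centre
of mass.
\end{theorem}

\begin{proof}
The $n$ elongations $\ell_i$ are coordinates on the reduced configuration
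space. Their Gram matrix is positive definite and tridiagonal, with negative
off-diagonal entries. Its Cholesky factorization gives orthonormal coordinates
$x_i$ with $\ell_i=a_ix_i-b_ix_{i-1}$, where $x_0=0$ and $a_i,b_i>0$. Put
$x_i=\sqrt{M_i}\,q_i$, with $M_1=1$ and $a_i\sqrt{M_i}=b_i\sqrt{M_{i-1}}$ for
$i\ge2$. Then $\ell_i$ is a multiple of $q_i-q_{i-1}$, and the reduced system
has the form \eqref{H} with $N=n$.
\end{proof}

\noindent{\it Remark.}
Some lower bound on $n$ is necessary in Theorem \ref{main}. Take $n=2$, $k=4$,
$R=0$, unit masses and $\mu=(8,7,8)$. With $q_{1,2}=(X\pm Y)/\sqrt2$ we get
$V=X^4+6X^2Y^2+8Y^4$. This potential has a second polynomial integral
\cite{hi}.

\section{Summary and discussion}

We have shown that no choice of positive masses, positive leading spring
constants and lower order terms gives a long FPU lattice of even degree an
additional meromorphic integral. This remains true on each single level of
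high energy. In Section 2, the choice of a maximum point made the monodromy
compact, and oscillation theory supplied non-zero couplings between
consecutive modes. In Section 3 we used these couplings to approximate flows
by holonomy maps, and the flows excluded invariant meromorphic functions.
Resonances may occur, but they interrupt the chain of couplings at most once.

The integrals considered here are meromorphic on a whole complex energy level.
Integrals defined only on the real phase space, or only near a low energy
orbit as in \cite{um}, are not covered. The proof gives no explicit value of
$\epsilon_0$.

Three questions remain. First, is the exceptional set in Theorem \ref{short}
empty? Second, does Theorem \ref{main} hold for odd $k$ and arbitrary masses?
In that case the eigenvalues at the maximum need not be positive, and
compactness of the monodromy may be lost. Third, does it hold for periodic
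lattices with arbitrary masses, where double eigenvalues can occur?

\section{Appendix}

We prove Lemma \ref{spec}. Put $\ell_i(q)=q_i-q_{i-1}$, and put $\mu_{n+1}=0$
if $N=n$.

\medskip\noindent{\it Proof of (a).}
Every maximum point satisfies
\begin{equation}\label{lag}
M_id_i=\mu_i\ell_i(d)^{k-1}-\mu_{i+1}\ell_{i+1}(d)^{k-1},\qquad1\le i\le n .
\end{equation}
The vector $d'_i=(-1)^i|d_i|$ has $|\ell_i(d')|\ge|\ell_i(d)|$, so it is also
a maximum point. For $d'$ the two terms on the right of \eqref{lag} cannot
cancel. A zero entry of $d'$ would therefore force its neighbours, and hence
all entries, to vanish. So no entry is zero, and $V(d)=V(d')$ gives
$d=\pm d'$. Thus at every maximum point the $\ell_i(d)$, $1\le i\le N$, are
non-zero and alternate in sign.

Given $d_1=t\in\R$, the first $n-1$ equations \eqref{lag} determine a real
vector $d(t)$ by taking odd roots. The set of $t$ for which $d(t)$ is a
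maximum point is compact. Near each of its points $d(t)$ is analytic, since no
$\ell_i$ vanishes. The set is defined by $|d(t)|^2=kV(d(t))=1$. By the
identity theorem, its accumulation points form an open and closed bounded
subset of $\R$. So there are none, and $d$ is isolated.

Put $\tau_i=\mu_i\ell_i(d)^k$, so that $\sum\tau_i=1$. Define the injective
map $S:\R^n\to\R^N$ by $(Sy)(i)=\sqrt{\tau_i}\,\ell_i(y)/\ell_i(d)$. Then
$V''(d)=(k-1)S^*S$. The matrix $\mathcal J=(k-1)SS^*$ is symmetric and
tridiagonal, with positive off-diagonal entries. Its eigenvalues are
$\lambda_0,\dots,\lambda_r>0$, together with $0$ if $N=n+1$. Maximality gives
$\lambda_1\le1$. By the oscillation theorem for Jacobi matrices \cite{gk}, the
eigenvalues are simple, and the eigenvector $\varphi_j=S\e_j$ has non-zero end
entries and exactly $j$ changes of sign. This proves (a).

\medskip
Choose signs so that $\varphi_j(1)>0$. We have $\varphi_0(i)=\sqrt{\tau_i}$
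and
\begin{equation}\label{cub}
V_{abc}=(k-1)(k-2)\sum_{i=1}^N
\frac{\varphi_a(i)\varphi_b(i)\varphi_c(i)}{\varphi_0(i)} .
\end{equation}

\noindent{\it Proof of (b).}
Put $K_j(i)=\sum_{i'\le i}\varphi_j(i')\varphi_{j+1}(i')$, so that $K_j(1)>0$
and $K_j(N)=0$. We show that $K_j\ge0$. This is a discrete form of the sign
property of Wronskians of consecutive eigenfunctions \cite{ad}.

Let $\psi_\lambda$ solve the first $N-1$ rows of
$\mathcal J\psi=\lambda\psi$, with $\psi_\lambda(1)=1$. For $i<N$, Green's
identity reads
\begin{equation}\label{green}
(\lambda_j-\lambda)\sum_{i'\le i}\varphi_j(i')\psi_\lambda(i')
=\mathcal J_{i,i+1}\bigl(\varphi_j(i+1)\psi_\lambda(i)
-\varphi_j(i)\psi_\lambda(i+1)\bigr).
\end{equation}
The sum is positive at $\lambda=\lambda_j$. If $K_j(i)<0$, it vanishes at some
$\lambda\in(\lambda_{j+1},\lambda_j)$. Then $\psi_\lambda=c\varphi_j$ at the
positions $i$ and $i+1$, for some $c$. Let $\chi_1$ be $\psi_\lambda$
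restricted to the positions $\le i$, let $\chi_2$ be $c\varphi_j$ restricted
to the positions $>i$, and put $\chi=\chi_1+\chi_2$. Then
$\mathcal J\chi=\lambda\chi_1+\lambda_j\chi_2$, and so
\[
(\mathcal J-\lambda_j)\chi\cdot(\mathcal J-\lambda_{j+1})\chi
=(\lambda-\lambda_j)(\lambda-\lambda_{j+1})|\chi_1|^2<0 .
\]
This is impossible, because $\mathcal J$ has no eigenvalue strictly between
$\lambda_{j+1}$ and $\lambda_j$. Hence $K_j\ge0$.

Since $\varphi_1$ changes sign once, $K_0(i)>0$ for $i<N$. By \eqref{green},
the ratio $z=\varphi_1/\varphi_0$ is strictly decreasing. Summation by parts
in \eqref{cub} gives
\[
V_{1,j,j+1}=(k-1)(k-2)\sum_{i<N}\bigl(z(i)-z(i+1)\bigr)K_j(i)>0 .
\]

\noindent{\it Proof of (c).}
Maximality means that $\sum\mu_i\ell_i(y)^k\le|y|^k$ for all real $y$. Put
$T_i=\sum_{i'\ge i}\tau_{i'}$, and let $y$ be $d$ restricted to the sites
$\ge i$. Then $\ell_{i'}(y)$ is $0$ for $i'<i$ and is $\ell_{i'}(d)$ for
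$i'>i$. Hence $T_{i+1}\le|y|^k$. By H\"older's inequality,
\[
|y|^2=\langle\nabla V(d),y\rangle
=\sum_{i'\ge i}\mu_{i'}\ell_{i'}(d)^{k-1}\ell_{i'}(y)
\le T_i^{(k-1)/k}|y| .
\]
Thus $T_{i+1}\le T_i^{k-1}$. The same argument applies to sums from the left.

Choose $i_0$ such that the sums of $\tau_i$ over $i<i_0$ and over $i>i_0$ are
both at most $1/2$. Then
\[
\sum_{|i-i_0|\ge3}\tau_i\le2\cdot2^{-(k-1)^2}=2^{-k(k-2)} .
\]
The conditions $\ell_i(y)=0$ for $|i-i_0|\le2$ define a subspace of
codimension at most $5$. On it, H\"older's inequality gives
\[
V''(d)(y,y)\le(k-1)2^{-(k-2)^2}|y|^2\le\tfrac3{16}|y|^2 .
\]
By the min-max principle, $\lambda_5\le3/16$. The value $\sigma=1/3$
corresponds to $\lambda=1/3-2/(9m)\ge2/9>3/16$. So $\sigma_5<1/3$.

\medskip\noindent{\it Proof of (d).}
By \eqref{cub}, the form is the pull-back under $S$ of a diagonal form on
$\R^N$ with entries proportional to $\varphi_r/\varphi_0$. This diagonal form
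has rank at least $r+1$, because $\varphi_r$ has $r$ changes of sign. A
subspace on which it vanishes therefore has dimension at most
$N-(r+1)/2\le(r+3)/2$. \qed

\end{document}
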